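\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathrm d}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lk}{lk}

\title[Angular forms and basic cohomology]{Angular forms computing the basic cohomology of LVMB-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Battaglia and Zaffran attach foliated LVMB-manifolds to complete simplicial fans, rational or not. They show that the basic Betti numbers are given by the $h$-vector when the fan is shellable, and that the basic cohomology is generated in degree two when it is polytopal. We give one short proof of both theorems. It needs neither hypothesis, and it recovers the presentation of the algebra due to Ishida, Krutowski and Panov. The tools are the homotopy formula for differential forms, the \v Cech--de Rham double complex and the nerve theorem.
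\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Simplicial fans and basic cohomology}
The real cohomology of a complete simplicial toric variety is the quotient of the face ring of its fan by certain linear forms. It is generated in degree two, and its Betti numbers are the entries of the $h$-vector \cite{Da}.

For a nonrational fan this ring is still defined, but the variety is not. Building on \cite{M,Bos,MV,P}, Battaglia and Zaffran \cite{BZ} replace the variety by a compact complex manifold $N$ with a foliation $\F$, and its cohomology by the basic cohomology $H^\bullet_\F(N)$. Their main results are that the formula for the Betti numbers persists for shellable fans \cite[Th.~3.1]{BZ}, and that generation in degree two persists for polytopal fans \cite[Th.~3.5]{BZ}.

\subsection*{Two bounds on the degree}
Each cone of the fan determines an open subset of $N$. The basic cohomology of this subset is represented by constant-coefficient polynomials in the angular forms $\dd\arg z_j$. These representatives are compatible with restriction and with products. Hence their \v Cech complex computes the algebra $H^\bullet_\F(N)$, and this complex splits according to the number $q$ of angular factors.

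The $q$-th summand has no cohomology in degrees below $2q$, because the links in a complete fan are spheres. It has none in degrees above $2q$, because it is quasi-isomorphic to a piece of a Koszul complex that ends in degree $2q$. What remains in degree $2q$ is spanned by products of $q$ classes of degree two, and its dimension is an Euler characteristic.

\subsection*{Related works}
We sort the earlier arguments by the kind of fan they treat.

\subsubsection*{A shellable fan}
The Betti numbers are obtained in \cite{BZ} by a Mayer--Vietoris induction along a shelling, with local computations in quasifold charts. We borrow from that proof the covering of $N$ and the idea of averaging a partition of unity.

\subsubsection*{A polytopal fan}
Generation in degree two is proved in \cite{BZ} by a second argument, based on basic Thom classes, Molino's structure theory and transverse integration. Ishida \cite{I} and Lin and Yang \cite{LY} later approached this case through basic Morse theory and transverse symplectic geometry.

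\subsubsection*{A complete fan}
Ishida, Krutowski and Panov \cite{IKP} determined the basic cohomology algebra in general, so the statement of Th.~\ref{main} below is theirs. They first treat moment-angle manifolds, using the Cartan model, the formality of the Davis--Januszkiewicz space, the Eilenberg--Moore spectral sequence and the Cohen--Macaulay property of the face ring. They then reach LVMB-manifolds through a theory of transverse equivalence.

\subsubsection*{A rational fan}
Our method has its source in the theory of ordinary toric varieties. The \v Cech complex with coefficients in exterior algebras goes back to Danilov \cite[\S12]{Da}. Oda proves vanishing off the diagonal by comparing two complexes that are bounded on opposite sides \cite[Prop.~4.1]{O2}; the combinatorial part of his argument also covers nonrational fans \cite[Th.~4.1]{O1}. For the Koszul complex and its splitting by weight, see Franz \cite{Fr} and Weber \cite{We}. For toric manifolds, Wen \cite{Wen} compares logarithmic forms with Koszul complexes chart by chart, and glues the comparisons in a \v Cech double complex, as we do here.

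\subsection*{Summary of our results}
Our contribution is to show that these toric ideas apply directly to the foliation, and that together they give a short proof of the whole result. The link is Lemma~\ref{local}. It is proved in $\C^n$ by three explicit homotopies, with no reference to the leaf space or to the closures of the leaves.

The Betti numbers, generation in degree two and the presentation of the algebra all come out of one computation (Th.~\ref{main}). It uses no shelling, no Thom classes, no Poincar\'e duality, no equivariant cohomology and no Cohen--Macaulay theorem. From \cite{BZ} we assume only the construction of $(N,\F)$, which the statements themselves presuppose; it is recalled in Sect.~\ref{construction}. In Sect.~\ref{examples} we work out the one-dimensional case and write down the generators as forms.

\section{Construction}\label{construction}

\subsection{Triangulated configurations}\label{configurations}
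Let $V=(v_1,\dots,v_n)$ be a list of vectors spanning a real vector space $E$ of dimension $d$. For $\tau\subset\{1,\dots,n\}$, write $\cone(\tau)$ for the set of nonnegative combinations of the $v_j$ with $j\in\tau$. A \emph{triangulation} $\T$ of $V$ is a family of subsets, called simplices, that is closed under taking subsets. Each simplex must index linearly independent vectors, the cones must satisfy $\cone(\sigma)\cap\cone(\tau)=\cone(\sigma\cap\tau)$, and they must cover the cone generated by $V$. An index may lie in no simplex; it is then called a \emph{ghost}.

As in \cite{BZ}, we take $(V,\T)$ \emph{balanced} and \emph{odd}:
$$\sum_j v_j=0,\qquad n-d=2m+1\ \text{ with } m\geq1 .$$
Then $V$ generates $E$ as a cone, so the cones of $\T$ form a complete simplicial fan. We list the maximal simplices $\E_1,\dots,\E_f$ in any order. Each has $d$ elements.

For $\tau\in\T$, set
$$\tau^\perp=\{u\in E^*\mid u(v_j)=0\text{ for all }j\in\tau\},
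\qquad \dim\tau^\perp=d-\#\tau .$$
The cones containing $\cone(\tau)$ project to a complete simplicial fan in the quotient of $E$ by the span of $\cone(\tau)$. Consequently the link
$$\lk\tau=\{\sigma\setminus\tau\mid\tau\subset\sigma\in\T\}$$
triangulates a sphere of dimension $d-\#\tau-1$.

\subsection{The manifold $N$ and the foliation $\F$}
Let $\Rel(V)=\{c\in\R^n\mid\sum_j c_jv_j=0\}$, and let $\g\subset\C^n$ be its complexification. The additive group $\g$ acts on $\C^n$ by
$$c\cdot z=(e^{2\pi i c_1}z_1,\dots,e^{2\pi i c_n}z_n).$$
This action preserves the open sets
$$U_\tau=\{z\in\C^n\mid z_j\neq0\text{ for all }j\notin\tau\},
\qquad U=\bigcup_{\tau\in\T}U_\tau .$$

Choose a basis $a^0,a^1,\dots,a^{2m}$ of $\Rel(V)$ with $a^0=(1,\dots,1)$. Let $\h\subset\g$ be the complex span of $a^0$ and of the vectors $a^k+ia^{m+k}$, $1\leq k\leq m$. Note that
\begin{equation}\label{sum}
\g=\h+\Rel(V).
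\end{equation}
The quotient $N=U/\h$ is a compact complex manifold, the projection $\pi\colon U\to N$ is a submersion, and the images of the $\g$-orbits are the leaves of a foliation $\F$ \cite{Bos}, \cite[Sect.~2.2--2.3]{BZ}. We say that $(N,\F)$ is \emph{built from} $(V,\T)$. To recover the projective notation of \cite{BZ}, divide first by $\C a^0$.

We put $N_\tau=\pi(U_\tau)$. Then $N_\sigma\cap N_\tau=N_{\sigma\cap\tau}$, and the sets $N_{\E_\alpha}$ cover $N$.

\subsection{Basic forms}\label{basic}
A form $\omega$ is \emph{basic} if both $\omega$ and $\dd\omega$ are killed by contraction with the vectors tangent to the leaves. Basic forms make up a differential graded algebra $\Omega_\F$. Its cohomology is $H^\bullet_\F$, and $b^l_\F=\dim H^l_\F$. The fibres of $\pi$ are connected and lie in $\g$-orbits. So $\pi^*$ identifies $\Omega_\F(N_\tau)$ with the algebra of forms on $U_\tau$ that are basic for the $\g$-orbits.

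The torus $(S^1)^n$ acts on $N$ and preserves each $N_\tau$. Take a partition of unity subordinate to the covering $(N_{\E_\alpha})$ and average it over this torus. The resulting functions $\rho_\alpha$ still form a subordinate partition of unity. They are basic by \eqref{sum}, since $\Rel(V)$ acts through the torus.

\section{The basic cohomology algebra}

\subsection{Face ring and $h$-vector}
The \emph{face ring} $\R[\T]$ is the quotient of $\R[x_1,\dots,x_n]$ by the monomials whose support is not in $\T$. The remaining monomials form a basis. We give each $x_j$ degree two, and we define
$$\ell_u=\sum_j u(v_j)\,x_j\quad(u\in E^*),
\qquad R=\R[\T]\big/(\ell_u\mid u\in E^*).$$
The subspaces spanned by products of $q$ variables are denoted $\R[\T]_q$ and $R_q$. The \emph{$h$-vector} is defined by
\begin{equation}\label{hvector}
\sum_{j=0}^d h_jt^j=\sum_{\tau\in\T}t^{\#\tau}(1-t)^{d-\#\tau}.
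\end{equation}
For shellable $\T$ this is the $h$-vector of \cite{BZ}, which counts maximal simplices by their index in a shelling. Indeed, a shelling partitions $\T$ into intervals $\{\tau\mid\tau_\alpha\subset\tau\subset\E_\alpha\}$, where $\#\tau_\alpha$ is the index of $\E_\alpha$ \cite[Sect.~8.3]{Z}, and such an interval contributes $t^{\#\tau_\alpha}$ to \eqref{hvector}.

\subsection{\v Cech complexes}
By a \emph{system} $A$ we mean a family of differential graded algebras $A(\tau)$, $\tau\in\T$, with compatible restriction morphisms $A(\tau)\to A(\sigma)$ for $\sigma\subset\tau$. Write $\E_{\alpha_0\dots\alpha_p}=\E_{\alpha_0}\cap\dots\cap\E_{\alpha_p}$, and form the double complex
$$C^p(A^q)=\bigoplus_{\alpha_0<\dots<\alpha_p}A^q(\E_{\alpha_0\dots\alpha_p}).$$
Its rows carry the \v Cech differential $\delta$, and its columns the differential $\dd$ of $A$. The total complex $C(A)$, with $D=\delta+(-1)^p\dd$, is a differential graded algebra for the usual product
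$$(ab)_{\alpha_0\dots\alpha_{p+r}}=(-1)^{qr}\,a_{\alpha_0\dots\alpha_p}\,b_{\alpha_p\dots\alpha_{p+r}},
\qquad a\in C^p(A^q),\quad b\in C^r(A^s).$$
For $\tau\in\T$, let $S_\tau$ denote the full simplex on the nonempty vertex set $\{\alpha\mid\tau\subset\E_\alpha\}$.

We use two standard facts.
\begin{itemize}
\item A morphism of first-quadrant double complexes that is a quasi-isomorphism on every row, or on every column, is a quasi-isomorphism of total complexes (see \cite[\S8 and \S14]{BT}).
\item \emph{Nerve theorem.} If a finite simplicial complex is covered by subcomplexes all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the covering \cite[Th.~10.6]{Bj}.
\end{itemize}

\subsection{Computation of the algebra and of the Betti numbers}

\begin{thm}\label{main}
Let $(N,\F)$ be built from a balanced and odd triangulated configuration $(V,\T)$ of dimension $d$. Then there is an isomorphism of graded algebras
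$$H^\bullet_\F(N)\cong R .$$
In particular, $H^\bullet_\F(N)$ is generated in degree two. Moreover,
$$b^{2j+1}_\F(N)=0\quad\text{and}\quad b^{2j}_\F(N)=h_j\qquad(0\leq j\leq d).$$
\end{thm}

The shellable and polytopal cases contain Theorems 3.1 and 3.5 of \cite{BZ}.

\begin{proof}
Let $K_\T=\R[\T]\otimes\ext E^*$ be the Koszul complex, in which $u\in E^*$ has degree one, $\dd u=\ell_u$ and $\dd x_j=0$. We consider three systems:
$$\Omega(\tau)=\Omega_\F(N_\tau),\qquad
L(\tau)=\ext\tau^\perp,\qquad
K(\tau)=\R[x_j\mid j\in\tau]\otimes\ext E^* .$$
Here $K(\tau)$ is the quotient of $K_\T$ by the $x_j$ with $j\notin\tau$, and $L(\tau)$ is a subalgebra of $K(\tau)$ on which $\dd$ vanishes.

\smallskip
\emph{Step 1. Comparison.}
There are morphisms of differential graded algebras
$$\Omega_\F(N)\xrightarrow{\ (1)\ }C(\Omega)\xleftarrow{\ (2)\ }C(L)
\xrightarrow{\ (3)\ }C(K)\xleftarrow{\ (4)\ }K_\T .$$
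The outer two are restrictions, with values in $C^0$. The map (2) is given by Lemma~\ref{local} below, and (3) is the inclusion. We check that all four are quasi-isomorphisms, using rows for (1) and (4), and columns for (2) and (3).

(1) A $0$-cocycle for $\delta$ is the same as a basic form on $N$. For $p\geq1$, a $p$-cocycle $\omega$, taken alternating in its indices, is the coboundary of $\sum_\alpha\rho_\alpha\,\omega_{\alpha\alpha_0\dots\alpha_{p-1}}$. This cochain is basic because the $\rho_\alpha$ are.

(2) This is Lemma~\ref{local}.

(3) Choose $u_j\in E^*$, for $j\in\tau$, with $u_j(v_k)=\delta_{jk}$ for $k\in\tau$. They span a complement of $\tau^\perp$, and $\dd u_j=x_j$ in $K(\tau)$. So $K(\tau)$ is the tensor product of $L(\tau)$ with the complexes $\R[x_j]\otimes\ext(u_j)$, $j\in\tau$. Each of the latter has cohomology $\R$, in degree zero.

(4) The augmented rows split according to the monomials in the $x_j$. A monomial with support $\sigma\in\T$ survives in $K(\tau)$ exactly when $\sigma\subset\tau$. It therefore contributes the augmented cochain complex of the simplex $S_\sigma$, tensored with $\ext E^*$, and this is exact.

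\smallskip
\emph{Step 2. The two bounds.}
Give \emph{weight} one to each $x_j$ and each $u\in E^*$. The differentials of $C(L)$, $C(K)$ and $K_\T$ preserve weight, and so do (3) and (4). Thus the parts of weight $q$ of $K_\T$ and of $C(L)$ have the same cohomology.

For $K_\T$ this part is
\begin{equation}\label{koszul}
\cdots\longrightarrow\R[\T]_{q-2}\otimes\ext^2E^*\longrightarrow
\R[\T]_{q-1}\otimes E^*\longrightarrow\R[\T]_q\longrightarrow0,
\end{equation}
with last nonzero term in degree $2q$. For $C(L)$ it is $C^\bullet(L^q)$, with $C^p(L^q)$ in degree $p+q$. By Lemma~\ref{vanishing} below, the latter has no cohomology in degrees less than $2q$. Hence \eqref{koszul} has cohomology only in degree $2q$, where it is the cokernel $R_q$.

It follows that the algebra morphism $K_\T\to R$ that kills $E^*$ is a quasi-isomorphism. With Step~1, this gives $H^\bullet_\F(N)\cong R$.

\smallskip
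\emph{Step 3. Counting.}
The Euler characteristic of \eqref{koszul} gives
$$\dim R_q=\sum_k(-1)^k\binom dk\dim\R[\T]_{q-k}.$$
Counting monomials by their support, we get
$$\sum_q\dim R_q\,t^q=(1-t)^d\sum_{\tau\in\T}\Big(\frac{t}{1-t}\Big)^{\#\tau}=\sum_jh_jt^j .\qedhere$$
\end{proof}

\begin{lem}\label{local}
Let $\tau\in\T$. The formula
$$\theta(u)=\sum_{j\notin\tau}u(v_j)\,\dd\arg z_j\qquad(u\in\tau^\perp)$$
defines a quasi-isomorphism of algebras $\theta\colon\ext\tau^\perp\to\Omega_\F(N_\tau)$, compatible with restrictions.
\end{lem}

\begin{proof}
We work on $U_\tau$, as in Sect.~\ref{basic}. Call a form \emph{angular} if it is a polynomial with constant coefficients in the $\dd\arg z_j$, $j\notin\tau$. Angular forms are closed.

The vector field generated by $c\in\g$ pairs with $\dd\arg z_j$ to give $2\pi\operatorname{Re}c_j$. So $\sum_{j\notin\tau}b_j\,\dd\arg z_j$ is basic if and only if $b$, extended by zero on $\tau$, annihilates $\Rel(V)$. This means that $b=(u(v_j))_j$ for a unique $u\in E^*$, which then lies in $\tau^\perp$. In an exterior algebra, the common kernel of a family of contractions is generated by its elements of degree one. Hence $\theta$ is an isomorphism onto the algebra of basic angular forms. It is compatible with restrictions, since the omitted terms $j\in\tau$ have coefficient $u(v_j)=0$.

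Consider the torus
$$T_\tau=\{z\mid z_j=0\text{ for }j\in\tau,\ |z_j|=1\text{ for }j\notin\tau\}\subset U_\tau .$$
A nonzero angular form has a nonzero period on some coordinate subtorus of $T_\tau$. Therefore $\theta$ is injective in cohomology.

For surjectivity, let $\omega$ be closed and basic. Suppose that $g_s\colon U_\tau\to U_\tau$, $0\leq s\leq1$, is a smooth homotopy such that each $g_s$ takes vectors tangent to $\g$-orbits to vectors tangent to $\g$-orbits. The homotopy formula gives $g_1^*\omega-g_0^*\omega=\dd\eta$, where
$$\eta(X,Y,\dots)=\int_0^1\omega\big(\partial_sg_s,\,(g_s)_*X,\,(g_s)_*Y,\dots\big)\,\dd s .$$
The forms $g_s^*\omega$ and $\eta$ vanish whenever an argument is tangent to an orbit, and hence so does $\dd\eta$. Thus $g_0^*\omega$ and $g_1^*\omega$ are basic and define the same basic class. We apply this to three homotopies:
\begin{itemize}
\item[(i)] $z_j\mapsto e^{2\pi i s\phi_j}z_j$ for all $j$, where $\phi\in[0,1]^n$ is a parameter;
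\item[(ii)] $z_j\mapsto sz_j$ for $j\in\tau$, and $z_j\mapsto z_j$ for $j\notin\tau$;
\item[(iii)] $z_j\mapsto0$ for $j\in\tau$, and $z_j\mapsto|z_j|^{s-1}z_j$ for $j\notin\tau$.
\end{itemize}
The first two commute with $\g$. The third satisfies
$$g_s(c\cdot z)=(\operatorname{Re}c+is\operatorname{Im}c)\cdot g_s(z),$$
and $\operatorname{Re}c+is\operatorname{Im}c\in\g$ because $\g$ is the complexification of a real subspace. So all three have the required property.

Integrating the homotopy formula for (i) over $\phi$ shows that $\omega$ has the same basic class as its average under $(S^1)^n$; this is the usual averaging argument, also used in \cite[Sect.~2.3]{IKP}. We may thus assume $\omega$ invariant. Next, (ii) and (iii) join the identity to the retraction $r\colon U_\tau\to T_\tau$ given by $z_j\mapsto z_j/|z_j|$ for $j\notin\tau$. So $\omega$ has the same basic class as the basic form $r^*\omega$. This form is angular, because the restriction of $\omega$ to $T_\tau$ is translation invariant.
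\end{proof}

\begin{lem}\label{vanishing}
The complex $C^\bullet(L^q)$ is exact at $C^p(L^q)$ for all $p<q$.
\end{lem}

\begin{proof}
Let $F_k$ consist of the cochains that vanish on all tuples with $\#\E_{\alpha_0\dots\alpha_p}>k$. Deleting an index can only enlarge the intersection, so $F_k$ is a subcomplex. Also $F_{-1}=0$ and $F_d=C^\bullet(L^q)$. Grouping the tuples by their intersection gives
$$F_k/F_{k-1}=\bigoplus_{\tau\in\T,\ \#\tau=k}C^\bullet(S_\tau,S'_\tau)\otimes\ext^q\tau^\perp .$$
Here $S'_\tau\subset S_\tau$ is the subcomplex of tuples whose intersection is strictly larger than $\tau$, and $C^\bullet(S_\tau,S'_\tau)$ denotes relative simplicial cochains.

Now $S'_\tau$ is the nerve of the covering of $\lk\tau$ by its maximal simplices $\E_\alpha\setminus\tau$. By the nerve theorem and Sect.~\ref{configurations}, it has the homotopy type of a sphere of dimension $d-k-1$ (it is empty if $k=d$). Since $S_\tau$ is contractible, the pair $(S_\tau,S'_\tau)$ has cohomology only in degree $d-k$. But $\ext^q\tau^\perp=0$ unless $d-k\geq q$. So no quotient $F_k/F_{k-1}$ has cohomology in degrees less than $q$. By the long exact sequences, neither does $F_d$.
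\end{proof}

\section{Examples}\label{examples}

\subsection{The projective line and its nonrational versions}
Take $E=\R$ and $V=(a,-b,b-a,0)$ with $a,b>0$, and let $\T=\{\varnothing,\{1\},\{2\}\}$. The indices $3$ and $4$ are ghosts. Then $C(L)$ is the complex
$$\R\oplus\R\longrightarrow\R\oplus E^*,\qquad(s,t)\longmapsto(t-s,0).$$
Its cohomology is $\R$ in degree zero and $E^*$ in degree two. This agrees with
$$R=\R[x_1,x_2]/(x_1x_2,\ ax_1-bx_2).$$
The ratio $a/b$ decides whether the generic leaf is closed, but it plays no part in the computation.

\subsection{Forms representing the generators}
Return to a general $(V,\T)$ and fix an index $j$. For each $\alpha$, define $u^\alpha\in E^*$ by $u^\alpha(v_k)=\delta_{jk}$ for $k\in\E_\alpha$. Then $u=(u^\alpha)$ lies in $C^0(K^1)$, and $Du=\delta u+x_j$. So $x_j$ is cohomologous to $-\delta u$, which lies in $C^1(L^1)$.

On $N_{\E_\alpha}$, put $\eta_\alpha=\sum_\beta\rho_\beta\,\theta(u^\alpha-u^\beta)$. Then $D\eta=\theta(\delta u)+\dd\eta$. Hence, under the isomorphism of Th.~\ref{main}, the generator $x_j$ corresponds to the class of the basic $2$-form $\varphi_j$ given on $N_{\E_\alpha}$ by
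$$\varphi_j=\sum_\beta\dd\rho_\beta\wedge\theta(u^\alpha-u^\beta).$$
In the previous example, this gives
$$\varphi_1=\dd\rho_2\wedge\Big(\dd\arg z_1-\frac ba\,\dd\arg z_2+\frac{b-a}{a}\,\dd\arg z_3\Big).$$

\section*{Concluding remarks}
\begin{itemize}
\item Once $N$ is constructed, completeness of the fan enters only through Lemma~\ref{vanishing}. That lemma takes over the work done by the shelling in \cite{BZ} and by the Cohen--Macaulay property in \cite{IKP}.
\item Step~2 shows that the Koszul complex $K_\T$ is a resolution of $R$. Thus Reisner's theorem \cite{Re} that $\R[\T]$ is Cohen--Macaulay is, for these spheres, a consequence of the proof.
\item The homotopy (iii) is not holomorphic, and our argument says nothing about basic Hodge numbers. These were determined by Krutowski and Panov \cite{KP}.
\end{itemize}

\end{document}
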